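\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\title{Coagulation with a flux of dust: sharp existence range,\\ non-uniqueness and failure of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of the Smoluchowski coagulation equation that are fed by a unit flux of mass entering at size zero. For kernels comparable to $x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}$, we prove that such flux solutions exist if and only if $\gamma<1$ and $|\gamma+2\lambda|<1$. The sufficiency is due to Ferreira and Vuoksenmaa. In this range we show that, at each positive time, every flux solution is comparable on average to $x^{-(\gamma+3)/2}$ near zero. We then disprove both uniqueness and the expected convergence to a constant flux solution. For every admissible pair of exponents there is a smooth homogeneous kernel for which every initial datum of finite mass has infinitely many flux solutions, one of which has a large time limit point that is not a constant flux solution. The same kernel has a continuum of self-similar flux solutions with zero initial data, none of which converges.
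\end{abstract}

\tableofcontents

\section{Introduction}

The size distribution $f_t$ of particles that merge in pairs at rate $K$ is described by Smoluchowski's equation \cite{Smol},
\begin{equation}\label{eq:smol}
\partial_tf_t(x)=\frac12\int_0^xK(x-y,y)f_t(x-y)f_t(y)\,\dd y-\int_0^\infty K(x,y)f_t(x)f_t(y)\,\dd y .
\end{equation}
Formally it is the conservation law $\partial_t(xf_t)+\partial_xJ_{f_t}=0$, where $J_f(z)$ is the rate at which mass crosses the size $z$. A \emph{flux solution} is a solution with $J_{f_t}(z)\to1$ as $z\to0$. It models a system supplied at unit rate with particles of vanishing size, or \emph{dust}. The solutions of the stationary problem $J_f\equiv1$ are called \emph{constant flux solutions}.

We consider kernels comparable to
\[
h(x,y)=x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}.
\]
The stationary problem is solvable exactly when $|\gamma+2\lambda|<1$, see \cite{FLNV1,FLNV2}. For homogeneous kernels one solution is a multiple of $x^{-(\gamma+3)/2}$. Under the conditions
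\begin{equation}\label{eq:range}
\gamma<1,\qquad|\gamma+2\lambda|<1,
\end{equation}
Ferreira, Franco and Vel\'azquez \cite{FFV} constructed a self-similar flux solution for homogeneous kernels, and bounded its profile near zero from both sides by this power law. Ferreira and Vuoksenmaa \cite{FV} then proved that \eqref{eq:range} implies existence for general kernels and all initial data of finite mass. They also obtained a time-integrated upper bound for all flux solutions. For the constant kernel and zero initial data they proved uniqueness and convergence to the power law.

These works leave three questions open. The first is whether \eqref{eq:range} is necessary, as expected in \cite{FV}. The second is uniqueness, which is stated as an open problem in \cite{FFV}, for the self-similar profile as well. The third is the expectation, expressed in \cite{FV}, that flux solutions converge to a constant flux solution as $t\to\infty$.

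We answer all three. Condition \eqref{eq:range} is necessary, even for solutions on an arbitrarily short time interval. Uniqueness and convergence both fail, for all exponents satisfying \eqref{eq:range}, for smooth homogeneous kernels, and for every initial datum. The self-similar profile is not unique either. What survives of the expected picture is a two-sided power law bound, which we prove for every flux solution at every positive time.

Our counterexamples use kernels that favour collisions between particles of similar sizes. Such kernels are known to produce oscillations in the size variable \cite{HNV,LNV}. Bonacini, Niethammer and Vel\'azquez \cite{BNV} proved that a coagulation-fragmentation equation with a near-diagonal kernel has solutions that concentrate in peaks at sizes in ratio two. We borrow this mechanism from them, together with the description of a peak by its mass, centre and variance. Log-periodic constant flux solutions were found by bifurcation in \cite{FLNV2}, and \cite{FV} points to them as a possible source of non-uniqueness. They have infinite mass and are different initial data, so they do not decide the question. The non-uniqueness example of Norris \cite{Norris} has no flux and uses a different mechanism.

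The new point is that peaks survive through infinitely many scales, although the kernel is positive everywhere, and that their position can be steered from size zero. We place a source at a very small size and move it according to a feedback law. This forces a peak at a macroscopic size to follow a prescribed path. In the limit, the only trace of the source in the equation is the unit flux.

Finally, our results concern the class of kernels of \cite{FV} as a whole. They do not decide uniqueness or convergence for particular kernels such as the Brownian one. Nor do they exclude that, for our kernels, some other flux solution converges.

\section{Main results}

\subsection{Notation}

Measures are positive Radon measures on $\R_*=(0,\infty)$. Their convergence is meant in the weak* sense, against $C_c(\R_*)$. For a measure $f$ we write $M_q(f)=\int x^qf(\dd x)$, $F=xf$, $m(z)=F((0,z])$ and
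\[
J_f(z)=\iint_{\{x\le z<x+y\}}xK(x,y)f(\dd x)f(\dd y).
\]
For a time-dependent measure we write $F_t,m_t,J_t$. A bar over $m$ or $J$ denotes the average over $[z,2z]$. Let $\mathcal T$ be the set of $\psi\in C^1_c([0,\infty))$ that are constant near $0$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\iint xK(x,y)[\psi(x+y)-\psi(x)]f(\dd x)f(\dd y)=\int\psi'(z)J_f(z)\,\dd z .
\end{equation}
We put
\[
\alpha=\max(\gamma+\lambda,-\lambda),\quad\beta=\gamma-\alpha,\quad a=\frac{1-\gamma}2,\quad b=\frac{1-|\gamma+2\lambda|}2 .
\]
Then $a+\beta=b=1-a-\alpha$, and $x^\beta y^\alpha\le h(x,y)\le2x^\beta y^\alpha$ for $x\le y$. Positive constants $c,C$ may change from line to line.

\subsection{Definition and main results}

The assumptions and the notion of solution are those of \cite{FV}.

\begin{assumption}[Kernel]\label{as:1}
$K$ is continuous on $\R_*^2$, and $c_1h\le K\le c_2h$ for some $0<c_1\le c_2<\infty$.
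\end{assumption}

\begin{assumption}[Exponents]\label{as:2}
Condition \eqref{eq:range} holds, that is, $a>0$ and $b>0$. In particular $\alpha<1$.
\end{assumption}

\begin{definition}[Flux solution]
Let $M:=M_1(f_0)<\infty$. A family $(f_t)_{t\in[0,T]}$ is a flux solution with initial datum $f_0$ if the measures $F_t$ are finite and weak* continuous in $t$, and
\begin{equation}\label{eq:def}
m_t(z)=m_0(z)+t-\int_0^tJ_s(z)\,\dd s\qquad\text{for a.e. }(t,z),
\end{equation}
where $\int_0^TJ_s(z)\dd s<\infty$ for a.e.\ $z$. It is global if this holds for every $T$.
\end{definition}

\begin{theorem}\label{thm:iff}
Let Assumption \ref{as:1} hold, let $M_1(f_0)<\infty$ and $T>0$. A flux solution on $[0,T]$ with initial datum $f_0$ exists if and only if Assumption \ref{as:2} holds.
\end{theorem}

\begin{theorem}\label{thm:bounds}
Under Assumptions \ref{as:1} and \ref{as:2}, every flux solution satisfies, for all $t\in(0,T]$ and $z>0$,
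\begin{equation}\label{eq:upper}
m_t(z)\le C\bigl(z^a+z^{2a}/t\bigr),
\end{equation}
where $C$ depends only on $\gamma$ and $c_1$. Moreover,
\[
c'\min(z^a,t)\le m_t(z)\le C'\min(z^a,t),
\]
where $c',C'>0$ depend only on $\gamma,\lambda,c_1,c_2$ and an upper bound for $M/t$.
\end{theorem}

Note that $z^a$ is, up to a constant, the mass of $x^{-(\gamma+3)/2}$ in $(0,z]$.

To state the counterexamples, fix a smooth $k\colon\R_*\to[0,1]$ with $k(1/r)=k(r)$, such that $k=1$ on $[1/1.45,1.45]$ and $k=0$ outside $[2/3,3/2]$. Let $K_0(x,y)=(xy)^{\gamma/2}k(x/y)$.

\begin{theorem}\label{thm:nonunique}
Let Assumption \ref{as:2} hold. There is $\kappa=\kappa(\gamma,\lambda)>0$ with the following property. Suppose that $K$ satisfies Assumption \ref{as:1} and
\begin{equation}\label{eq:near}
K_0\le K\le K_0+\kappa h .
\end{equation}
Then, for every $f_0$ with $M_1(f_0)<\infty$:
\begin{itemize}
\item[(i)] for every $T>0$ there are infinitely many flux solutions on $[0,T]$ with initial datum $f_0$;
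\item[(ii)] there is a global flux solution with initial datum $f_0$ that does not converge as $t\to\infty$, and that has a limit point which is not a constant flux solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:selfsimilar}
If in addition $K$ is homogeneous of degree $\gamma$, there is a continuum of distinct global flux solutions with $f_0=0$ of the self-similar form $m_t(z)=t\,m_1(zt^{-1/a})$. None of these solutions converges as $t\to\infty$.
\end{theorem}

\begin{remark}
Both theorems apply to the smooth, symmetric, homogeneous kernel $K_0+\kappa h$. Also, $\omega^{-1}f_{\omega t}$ is a flux solution for $\omega^2K$ whenever $f_t$ is one for $K$. Hence Theorem \ref{thm:nonunique} applies to $K_1+\omega K_0$, for any $K_1$ satisfying Assumption \ref{as:1} and all large $\omega$. For instance, $K_1$ can be the constant or the Brownian kernel.
\end{remark}

Theorems \ref{thm:bounds} and \ref{thm:iff} are proved in Sections \ref{sec:prop} and \ref{sec:exist}. Section \ref{sec:peaks} contains the estimates on peaks, from which Theorems \ref{thm:nonunique} and \ref{thm:selfsimilar} are deduced in Sections \ref{sec:control} and \ref{sec:ss}.

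\section{Properties of the solutions}\label{sec:prop}

\subsection{Flux estimates}

For a measure $f$ define
\[
A(z)=\int_{(0,z]}x^\beta F(\dd x),\qquad B(z)=\int_{(z,\infty)}x^{\alpha-1}F(\dd x).
\]
The use of the second lower bound below to control $f$ goes back to \cite{FLNV1,FV}.

\begin{lemma}\label{lem:flux}
Under Assumption \ref{as:1},
\begin{equation}\label{eq:flux}
J(z)\ge c_1A(z)B(z),\quad J(z)\ge cz^{-2a}F\bigl((\tfrac34z,z]\bigr)^2,\quad\bar J(z)\le CA(2z)B(z/2).
\end{equation}
If also Assumption \ref{as:2} holds and $m(z)\le Qz^a$ for all $z$, then
\begin{equation}\label{eq:AB}
A(z)\le CQz^b,\qquad B(z)\le CQz^{-b}.
\end{equation}
On the set of such measures, with $Q$ fixed, $\int\psi\,\dd F$ and $\int\psi'J_f\,\dd z$ are weak* continuous for every $\psi\in\mathcal T$.
\end{lemma}

\begin{proof}
For the lower bounds, keep only the pairs with $x\le z<y$, respectively the pairs in $(\frac34z,z]^2$. A pair contributes to $\bar J(z)$ only if $x\le2z$ and $x+y>z$, and its weight is at most $xK(x,y)\min(1,y/z)$. Treating $x\le y$ and $y<x$ separately, we bound this weight by
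\[
C(x\wedge y)^{1+\beta}(x\vee y)^\alpha\,\one_{\{x\wedge y\le2z,\ x\vee y>z/2\}} .
\]
This proves \eqref{eq:flux}. Summation over dyadic intervals gives \eqref{eq:AB}.

The integrand on the left of \eqref{eq:fubini} is continuous and is dominated by finitely many weights of the above form. By \eqref{eq:AB}, the pairs with $x\wedge y<\ep$ or $x\vee y>1/\ep$ contribute at most $C_\psi Q^2\ep^b$. Together with $m(\ep)\le Q\ep^a$, this gives the continuity.
\end{proof}

Let $f$ be a flux solution. Call $z$ \emph{regular} if \eqref{eq:def} holds at $z$ for a.e.\ $t$ and $\int_0^TJ_s(z)\dd s<\infty$. Almost every $z$ is regular. For regular $z$, denote the right-hand side of \eqref{eq:def} by $u_t(z)$.

\begin{lemma}\label{lem:regular}
Let Assumption \ref{as:1} hold. Then $u_t(z)\to0$ uniformly in $t$ as $z\to0$, and $m_t(z-)\le u_t(z)\le m_t(z)$ for all $t$ and all regular $z$. Consequently, for all $s\le t$ and $z>0$,
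\begin{equation}\label{eq:averaged}
m_t(z)\le m_s(z)+t-s,\qquad\bar m_t(z)-\bar m_s(z)=t-s-\int_s^t\bar J_{t'}(z)\,\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is continuous in $t$ and equals $m_t(z)$ for a.e.\ $t$. It is therefore non-negative and non-decreasing in $z$. The limit $d(t)=\lim_{z\to0}u_t(z)$ vanishes at $t=0$ and for a.e.\ $t$, and $d(t)\le d(s)+t-s$ for $s\le t$. Hence $d\equiv0$, and the convergence is uniform by Dini's theorem.

Weak* continuity gives $F_t((0,z))\le u_t(z)$ and $F_t([z',z])\ge u_t(z)-u_t(z')$ for all $t$ and all regular $z'<z$. Letting $z'\to0$ proves the second claim. Finally, \eqref{eq:averaged} follows from the definition of $u$ and the right continuity of $m_t$.
\end{proof}

\subsection{Pointwise bounds in time}

\begin{lemma}\label{lem:barrier}
Let $a>0$ and $z_i=(3/4)^iz$. Suppose that $u_i\ge0$ are absolutely continuous on $[0,T]$, tend to zero uniformly as $i\to\infty$, and satisfy
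\[
\dot u_i\le1-cz_i^{-2a}(u_i-u_{i+1})^2\quad\text{a.e.}
\]
Then $u_0(t)\le C(z^a+z^{2a}/t)$, where $C$ depends only on $a$ and $c$.
\end{lemma}

\begin{proof}
Let $v_i=C(z_i^a+z_i^{2a}/t)$ and $\ep>0$. For large $i$ we have $u_i\le v_i+\ep$. Suppose that $u_{i+1}\le v_{i+1}+\ep$ on $(0,T]$. Wherever $u_i>v_i+\ep$, we have $u_i-u_{i+1}\ge(1-(3/4)^a)v_i$. For $C$ large this gives
\[
\dot u_i\le1-c\bigl(1-(3/4)^a\bigr)^2C^2\bigl(1+z_i^{2a}/t^2\bigr)\le\dot v_i .
\]
Since $u_i<v_i$ near $t=0$, it follows that $u_i\le v_i+\ep$ on $(0,T]$. We descend to $i=0$ and let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
For a.e.\ $z$ all the $z_i$ are regular. By \eqref{eq:flux} and Lemma \ref{lem:regular}, we can apply Lemma \ref{lem:barrier} to $u_i(t)=u_t(z_i)$. This proves \eqref{eq:upper}, for all $z$ by monotonicity. Since also $m_t\le M+t$, we obtain
\begin{equation}\label{eq:Q}
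m_t(z)\le C(1+M/t)^{1/2}z^a\qquad\text{for all }z>0 .
\end{equation}
This gives the upper bound with $C'$.

For the lower bound fix $t$, and let $Q$ be such that $m_s(z)\le Qz^a$ for $s\in[t/2,t]$. Choose $q\in(0,1)$ with $aq<b$. For $x\le2z$ we have $m_s(x)\le m_s(2z)^q(Qx^a)^{1-q}$. Inserting this in the dyadic sum for $A_s(2z)$ gives
\[
\bar J_s(z)\le CQ^{2-q}\bigl(m_s(2z)/z^a\bigr)^q\le CQ^2 .
\]
Suppose that $z^a\le t$ and $m_t(4z)\le\ep z^a$, where $\ep\le1/8$. For $s\in[t-4\ep z^a,t]$, \eqref{eq:averaged} yields
\[
m_s(2z)\le\bar m_s(2z)\le\bar m_t(2z)+CQ^2(t-s)\le C(1+Q^2)\ep z^a .
\]
If $\ep$ is small in terms of $Q$, then $\bar J_s(z)\le1/2$ for these $s$. By \eqref{eq:averaged} again, $m_t(2z)\ge\bar m_t(z)\ge2\ep z^a$, a contradiction. Hence $m_t(4z)>\ep z^a$ whenever $z^a\le t$, and monotonicity in $z$ finishes the proof.
\end{proof}

\section{Existence and non-existence}\label{sec:exist}

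\subsection{The equation with a moving source}

Existence under Assumption \ref{as:2} is the main theorem of \cite{FV}. We give a proof, since we need a version with a moving source. As in \cite{FFV,FV}, the flux is approximated by a source at a small size.

For $N\in\mathbb N$ let $\mathcal K_N=(M+N)^{1/a}$ and $\ep_N\in(0,1]$. Let $p_0\colon[0,N]\to[\ep_N,1]$ be continuous, and put $\tau_0=p_0^a$. We look for measures $F_t^N$ on $[\ep_N,\mathcal K_N]$, starting from the restriction of $F_0$, such that for all bounded Borel $\psi$
\begin{align}
\frac{\dd}{\dd t}\int\psi\,\dd F^N_t={}&\psi(p_0)+\frac1{\tau_0}\int[\psi(x\vee p_0)-\psi(x)]F^N_t(\dd x)\nonumber\\
&+\iint\frac{K(x,y)}y\bigl[\psi((x+y)\wedge\mathcal K_N)-\psi(x)\bigr]F^N_t(\dd x)F^N_t(\dd y).\label{eq:trunc}
\end{align}
The second term returns to the source any mass that lies below it. The total mass is at most $M+t$, so all jump rates are bounded. Picard iteration in total variation, applied to the Duhamel form of \eqref{eq:trunc}, gives a unique positive solution on $[0,N]$. By uniqueness and the Arzel\`a--Ascoli theorem, it depends weak* continuously on $p_0\in C([0,N])$, uniformly in $t$.

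\begin{proposition}\label{prop:limit}
Under Assumptions \ref{as:1} and \ref{as:2}, $F^N$ satisfies \eqref{eq:upper} and \eqref{eq:Q}. If $\sup_tp_0\to0$ as $N\to\infty$, then a subsequence converges, for every $t$, to a global flux solution with initial datum $f_0$.
\end{proposition}

\begin{proof}
For $z<\mathcal K_N$, the test function $\one_{(0,z]}$ gives $\partial_tm^N_t(z)\le1-J^N_t(z)$, so Lemma \ref{lem:barrier} applies. For $z\ge\mathcal K_N$ we have $m_t^N(z)\le M+N\le z^a$. This proves the bounds.

For $\psi\in\mathcal T$ and large $N$, equation \eqref{eq:trunc} becomes
\begin{equation}\label{eq:weak}
\int\psi\,\dd F_t=\int\psi\,\dd F_0+t\psi(0)+\int_0^t\!\!\int\psi'J_s\,\dd z\,\dd s
\end{equation}
with $F=F^N$. We estimate $A$ by \eqref{eq:AB} and \eqref{eq:Q}, and use $B_s(z)\le z^{\alpha-1}(M+s)$. Then \eqref{eq:flux} bounds the inner integral by $C_\psi(1+M/s)^{1/2}(M+s)$, which is locally integrable on $[0,\infty)$. Hence a subsequence converges for every $t$ to a weak* continuous family of finite measures.

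By Lemma \ref{lem:flux} and dominated convergence, the limit satisfies \eqref{eq:weak}. The choice $\psi(x)=\int_x^\infty\chi$, with $\chi\in C_c(\R_*)$, turns \eqref{eq:weak} into \eqref{eq:def}.
\end{proof}

\subsection{Necessity of the conditions on the exponents}

The difficulty, compared with the stationary problem, is that the flux through small sizes might concentrate on a small set of times.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Sufficiency follows from Proposition \ref{prop:limit} with $p_0=\ep_N=1/N$. Suppose now that $f$ is a flux solution and that Assumption \ref{as:2} fails.

By \eqref{eq:def}, $f$ does not vanish identically. By continuity there are a non-degenerate compact interval $I$ and a regular $z_0\le1$ such that $B_s(z_0)\ge c>0$ on $I$. The first bound in \eqref{eq:flux} gives
\begin{equation}\label{eq:integrable}
\int_IA_s(z_0)\bigl(1+B_s(z_0)\bigr)\dd s<\infty .
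\end{equation}
In particular $A_s(z)\to0$ as $z\to0$, for a.e.\ $s\in I$. On the other hand, \eqref{eq:averaged} shows that
\begin{equation}\label{eq:influx}
\int_I\bar J_s(z)\,\dd s\to|I|\qquad\text{as }z\to0 .
\end{equation}

\emph{Case 1: $\alpha\ge1$.} Here $B_s(z/2)\le B_s(z_0)+M+T$. By \eqref{eq:flux}, \eqref{eq:integrable} and dominated convergence, the integral in \eqref{eq:influx} tends to zero. This is a contradiction.

\emph{Case 2: $\alpha<1$ and $\gamma\ge1$.} Now $\beta>0$, and \eqref{eq:flux} gives $\bar J_s(z)\le Cz^{\gamma-1}m_s(2z)(M+T)$. This again contradicts \eqref{eq:influx}, by dominated convergence.

\emph{Case 3: $\alpha<1$ and $|\gamma+2\lambda|\ge1$.} Now $\beta\le\alpha-1<0$. Choose an interior point $s$ of $I$ with $A_s(z_0)<\infty$ that is a Lebesgue point of all the functions $t\mapsto A_t(z_0/i)$, $i\in\mathbb N$. Then
\[
M_\alpha(f_s)\le A_s(z_0)+z_0^{\alpha-1}M_1(f_s)<\infty .
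\]
Let $z$ be small, $H=z^{1-\alpha}$ and $t\in[s,s+H]$. The function $(x\vee z/2)^{\alpha-1}$ is non-increasing, so the first part of \eqref{eq:averaged} gives
\[
B_t(z/2)\le M_\alpha(f_s)+(z/2)^{\alpha-1}H\le C_s ,
\]
with $C_s$ independent of $z$. Also $m_t(2z)\le(2z)^{-\beta}A_t(2z)\le CHA_t(2z)$. The second part of \eqref{eq:averaged} now yields
\[
t-s\le CHA_t(2z)+C_s\int_s^{s+H}A_{t'}(2z)\,\dd t' .
\]
We integrate over $t\in[s,s+H]$ and divide by $H^2$. For $2z\le z_0/i$ this gives
\[
\frac12\le\frac{C_s}H\int_s^{s+H}A_t(z_0/i)\,\dd t .
\]
Letting $z\to0$, we obtain $1/2\le C_sA_s(z_0/i)$ for every $i$. This is impossible, since $A_s(z_0/i)\to0$.
\end{proof}

\section{Propagation of peaks}\label{sec:peaks}

\subsection{Strategy of the proof}

Suppose that the particles of size comparable to $p$ are concentrated near $p$. The proof of Theorem \ref{thm:nonunique} has the following steps.
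\begin{itemize}
\item[1.] Collisions within the peak create a peak near $2p$. They average the deviations from the centre, and so they halve the variance.
\item[2.] The plateau of $k$ extends beyond $\sqrt2$. Every stray particle therefore collides with some peak, which halves its relative distance from that peak. Collisions between two stray particles are of second order.
\item[3.] The centre of the peaks has no restoring force. It drifts slightly at each doubling, in a way that depends on time. We cancel these drifts by moving the source.
\end{itemize}
Steps 1 and 2 are carried out here, and step 3 in Section \ref{sec:control}.

\subsection{Rescaled variables}

For a measure $f$ and $p>0$ define
\[
\nu_p(\mathcal A)=p^{1/2}\int_{p\mathcal A}x^{\gamma/2}f(\dd x),\qquad\pi_p(\dd x,\dd y)=k(x/y)\nu_p(\dd x)\nu_p(\dd y),
\]
and let $n_p$ be the first marginal of $\pi_p$. Thus $\pi_p$ is the rescaled rate of $K_0$-collisions. On its support, both $x$ and $y$ lie between $\frac25(x+y)$ and $\frac35(x+y)$. We have
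\begin{equation}\label{eq:scaling}
\nu_{rp}(\mathcal A)=r^{1/2}\nu_p(r\mathcal A),\qquad n_{rp}(\mathcal A)=r\,n_p(r\mathcal A).
\end{equation}
With $\tau=p^a$, we also put
\[
S_p[\ph]=p\int\ph(x/p)f(\dd x)=\tau\int\ph\,x^{-\gamma/2}\dd\nu_p .
\]
The index $p$ is dropped when it is clear.

Fix a smooth function $w$, of the form $x-1$ times a cutoff with values in $[0,1]$, that is supported in $[0.64,1.6]$ and equals $x-1$ on $[0.65,1.55]$. Define
\[
U=[0.99,1.01],\qquad Z=[0.51,1.93]\setminus U,
\]
\[
V=\int w^2\dd n,\qquad E=\int w\,\dd n,\qquad X=S[w],\qquad e=\int_U(x-1)\,\dd\nu .
\]
Here $V$ measures the variance, while $E$, $X/\tau$ and $e$ measure the displacement of the centre.

Let $a>0$ and a constant $C_0$ be given. From now on $c$, $C$ and $O(\cdot)$ do not depend on the parameter $\delta>0$, which is taken small in terms of $\gamma$ and $C_0$. We set
\[
\eta=\delta^{1.1},\qquad\vartheta=\delta^{0.95},\qquad\rho=\delta^{0.9},\qquad\Lambda=\delta^{-0.01}.
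\]
Consider a weak* continuous family of finite measures $F_t=xf_t$ on a time interval $I$, and a positive function $p_0(t)$, the position of the source.

\begin{definition}\label{def:adm}
A positive Lipschitz function $p\ge p_0$ on $I$ is an \emph{admissible scale} if $|\dot\tau|\le\eta$ and the following hold.
\begin{itemize}
\item[(A)] $m_t(z)\le C_0z^a$ for $z\le8p(t)$.
\item[(B)] For every Lipschitz $g$ on $[0,\infty)$ that vanishes on $[5,\infty)$, the function $t\mapsto\int g(x/p)F_t(\dd x)$ is Lipschitz. Up to an error of at most $C_0\eta\Lip g$, its derivative equals a.e.
\[
g\Bigl(\frac{p_0}p\Bigr)+\frac1{\tau_0}\int_{(0,p_0)}\Bigl[g\Bigl(\frac{p_0}p\Bigr)-g\Bigl(\frac xp\Bigr)\Bigr]F_t(\dd x)+\iint x[g(x+y)-g(x)]\,\dd\pi_p .
\]
\end{itemize}
\end{definition}

By (A), $\nu([1/4,8])\le C$, and so $n\le C\nu$ on $[1/2,5]$. Let $\ph$ be a fixed Lipschitz function supported in $[1/2,5]$ that vanishes on $(0,p_0/p]$. By (B) with $g=\ph/x$ and the symmetry of $\pi$,
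\begin{equation}\label{eq:balance}
\frac{\dd}{\dd t}S[\ph]=\frac12\iint\ph(x+y)\,\dd\pi-\int\ph\,\dd n+O(\eta).
\end{equation}
We call the first term on the right the \emph{gain}.

Suppose that some hypotheses hold from time $t'$ on. We say that a conclusion holds \emph{after a delay} if it holds for $t\ge t'+D\sup_I\tau$, where $D$ depends only on $\delta$, $\gamma$ and $C_0$. If $0\le S\le C\tau$ is Lipschitz, then $\tau\frac{\dd}{\dd t}(S/\tau)=\dot S+O(\eta)S/\tau$. Gr\"onwall's lemma therefore gives, after a delay and with new constants,
\begin{equation}\label{eq:gronwall}
\begin{aligned}
\dot S\le-cS/\tau+C\ep\quad&\Longrightarrow\quad S\le C\ep\tau\qquad(\ep\ge\eta),\\
\dot S\ge c-CS/\tau\quad&\Longrightarrow\quad S\ge c\tau .
\end{aligned}
\end{equation}

\begin{definition}
An admissible scale $p$ is a \emph{peak} from time $t'$ if, for all $t'\le s\le t$ in $I$:
\begin{itemize}
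\item[(P1)] $\nu(U)\ge c_*$;
\item[(P2)] $V\le\delta^{0.98}$ and $\nu([0.51,0.7])\le\vartheta$;
\item[(P3)] $\int_s^tV\le\delta\bigl(t-s+\Lambda\tau(t)\bigr)$;
\item[(P4)] $|E|\le\delta^{0.55}$.
\end{itemize}
\end{definition}

The constant $c_*>0$ is the smaller of two constants found in the proofs of Lemma \ref{lem:source} and Proposition \ref{prop:step}. Both depend only on $\gamma$ and $C_0$. The other constants may depend on $c_*$.

\subsection{From one peak to the next}

\begin{lemma}\label{lem:stray}
Let $p$ be admissible and satisfy (P1). After a delay,
\begin{equation}\label{eq:n>nu}
n\ge c\nu\quad\text{on }[0.7,3.3].
\end{equation}
If (P2) also holds, then after a delay
\begin{equation}\label{eq:stray}
\nu(Z)\le C\vartheta,\qquad E=\nu(U)e+O(\vartheta),\qquad X/\tau=e+O(\vartheta).
\end{equation}
\end{lemma}

\begin{proof}
Take $\one_{[1.98,2.02]}\le\ph\le\one_{[1.96,2.04]}$ in \eqref{eq:balance}. The gain is at least $\frac12\nu(U)^2$, so \eqref{eq:gronwall} gives $\nu([1.96,2.04])\ge c$ after a delay. In the same way we then get $\nu([3.9,4.1])\ge c$. We have $k(x/y)=1$ on each of the sets
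\[
[0.7,1.43]\times U,\qquad[1.43,2.84]\times[1.96,2.04],\qquad[2.84,3.3]\times[3.9,4.1].
\]
This proves \eqref{eq:n>nu}.

By \eqref{eq:n>nu} and (P2), we have $\int_Uw^2\dd\nu\le C\vartheta$ and $\nu(Z\cap[0.51,1.43])\le C\vartheta$. Now take $\one_{[1.43,1.93]}\le\ph\le\one_{[1.4,1.95]}$. In any pair that contributes to the gain, the smaller particle lies in $[0.56,0.975]$. The gain is thus $O(\vartheta)$. By \eqref{eq:n>nu} and \eqref{eq:gronwall}, $S[\ph]\le C\vartheta\tau$ after a delay, and so $\nu(Z)\le C\vartheta$.

The support of $w$ and all collision partners of $U$ lie in $U\cup Z$, and $k(x/y)=1$ on $U^2$. This gives the formula for $E$. The formula for $X$ follows since $x^{-\gamma/2}=1+O(|x-1|)$ on $U$.
\end{proof}

\begin{lemma}\label{lem:source}
If $p_0$ is admissible, then after a delay it is a peak and $|E|\le C\eta$.
\end{lemma}

\begin{proof}
Apply (B) with $g=(1-x)_+$, and write $G=\int g(x/p_0)F_t(\dd x)$. Then $\dot G\le-G/\tau_0+C\eta$, so $G\le C\eta\tau_0$ after a delay. It follows that $\nu([0.4,0.8])\le C\eta$ and $\int w_-\dd\nu\le C\eta$. It also follows that the second term in (B) is $O(\eta\Lip g)$ for every $g$.

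Let $0\le\ph\le\one_U$ with $\ph(1)=1$. Then (B) gives $\frac{\dd}{\dd t}S[\ph]\ge1-CS[\ph]/\tau_0-C\eta$. This proves (P1) after a delay, with a constant depending only on $\gamma$ and $C_0$. Hence \eqref{eq:n>nu} holds after a further delay.

Finally take $\ph=w_+$ in \eqref{eq:balance}. Any pair that contributes to the gain has a particle in $[0.4,0.8]$, so the gain is $O(\eta)$. By \eqref{eq:gronwall}, $\int w_+\dd\nu\le C\eta$ after a delay. Thus $V+|E|\le C\eta$, and (P2)--(P4) follow.
\end{proof}

\begin{proposition}\label{prop:step}
Let $p$ be a peak, and let $p'=2(1+\sigma)p$ be admissible, where $|\sigma(t)|\le\rho$. Denote the quantities at scale $p'$ by primes. After a delay, $p'$ satisfies (P1)--(P3), and
\begin{equation}\label{eq:mean}
\dot X'=E-E'-\nu(U)^2\sigma+O(\vartheta),\qquad E'=\nu'(U)X'/\tau'+O(\vartheta).
\end{equation}
\end{proposition}

\begin{proof}
We work after the delay of Lemma \ref{lem:stray}. Put $r=2(1+\sigma)$. By \eqref{eq:scaling}, the gain in \eqref{eq:balance} at scale $p'$ is
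\[
\Gamma[\ph]=\frac r2\iint\ph\Bigl(\frac{x+y}r\Bigr)\dd\pi .
\]

\emph{Step 1: the gains.} Let $(x,y)\in\spt\pi$, and suppose that $(x+y)/r$ or $(x+y)/2$ lies in $\spt w$. Then both $x$ and $y$ lie in $U\cup Z$. Such pairs outside $U^2$ have total weight $O(\vartheta)$. Hence
\[
\Gamma[w]=\iint_{U^2}\Bigl(\frac{x+y}2-1-\sigma\Bigr)\nu(\dd x)\nu(\dd y)+O(\vartheta)=E-\nu(U)^2\sigma+O(\vartheta).
\]
This is the first identity in \eqref{eq:mean}.

Let $\mathcal G$ be the set of pairs in $\spt\pi$ with at least one entry in $U$. Both entries of such a pair lie in $[0.65,1.55]$, where $w$ is affine. The pairs in $Z^2$ have weight $O(\vartheta^2)$. Therefore
\[
\iint w\Bigl(\frac{x+y}2\Bigr)^2\dd\pi\le\frac14\iint_{\mathcal G}\bigl(w(x)+w(y)\bigr)^2\dd\pi+C\vartheta^2\le\frac V2+\frac12\iint_{\mathcal G}w(x)w(y)\,\dd\pi+C\vartheta^2 .
\]
In the last integral, $U^2$ contributes $e^2$, which is $O(\eta)$ by (P1), (P4) and \eqref{eq:stray}. The remaining pairs contribute at most $C\nu(Z)\int_U|w|\,\dd\nu\le C\vartheta^{3/2}$. Replacing $(x+y)/2$ by $(x+y)/r$ changes the $L^2(\pi)$ norm of $w$ by $O(\rho)$. Since $\rho\sqrt\vartheta\le\eta$, we conclude that
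\[
\Gamma[w^2]\le\tfrac12V+C\eta .
\]

\emph{Step 2: the variance.} Let $W=S_{p'}[w^2]$. As $r\spt w\subset[0.7,3.3]$, \eqref{eq:n>nu} gives $n'\ge c\nu'$ on $\spt w$. Hence $cW\le\tau'V'\le CW$. By \eqref{eq:balance}, Step 1 and (P3),
\begin{equation}\label{eq:bucket}
W(t)+\int_s^tV'\le W(s)+\tfrac23\delta(t-s)+\tfrac12\delta\Lambda\tau(t).
\end{equation}
Since $W\le C\tau'$, the continuous function $V'$ takes a value at most $\delta$ within a delay.

For any later $t$, apply \eqref{eq:bucket} with $s$ equal to the last time up to $t$ at which $V'\le\delta$. Then $W(s)\le C\delta\tau'(s)$ and $\int_s^tV'\ge\delta(t-s)$. Using $\tau'(s)\le\tau'(t)+\eta(t-s)$, we get
\[
W(t)\le C\delta\tau'(t)+\tfrac12\delta\Lambda\tau(t).
\]
In particular $V'\le C\Lambda\delta\le\delta^{0.98}$. We now insert this bound for $W(s)$ in \eqref{eq:bucket}, for arbitrary later $s\le t$. Since $|\dot\tau|,|\dot\tau'|\le\eta$ and $\tau\le1.9^{-a}\tau'$, we obtain
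\[
\int_s^tV'\le\bigl(\tfrac23+C\Lambda\eta\bigr)\delta(t-s)+\bigl(C+1.9^{-a}\Lambda\bigr)\delta\tau'(t).
\]
For small $\delta$ this is (P3) for $p'$. Moreover,
\[
\nu'([0.51,0.7])\le C\nu([1.015,1.41])\le CV\le\vartheta ,
\]
which completes (P2).

\emph{Step 3: the mass of the peak.} We must recover (P1) with a constant that does not depend on $c_*$. Apply (B) at scale $p'$ with $\one_{[0,1.4]}\le g\le\one_{[0,1.45]}$. If $g(x+y)<g(x)$ and $(x,y)\in\spt\pi'$, then $x\le1.45$ and one of $x,y$ lies in $[0.7,1.45]$. Hence
\[
\frac{\dd}{\dd t}\int g(x/p')F_t(\dd x)\ge1-C\eta-2.9\,n'([0.7,1.45]).
\]
The integral on the left lies between $0$ and $C_1\tau'$, where $C_1=1.45^aC_0$. So each interval $[t-4C_1\tau'(t),t]$ contains a time at which $n'([0.7,1.45])\ge1/4$. At that time $n'(U)\ge1/4-CV'\ge1/5$.

Take $\one_U\le\ph\le\one_{[0.98,1.02]}$. By \eqref{eq:balance}, $\frac{\dd}{\dd t}S_{p'}[\ph]\ge-CS_{p'}[\ph]/\tau'-C\eta$. Together with $n'\le C\nu'$, this gives $\nu'([0.98,1.02])\ge c$ at time $t$, where $c$ depends only on $\gamma$ and $C_0$. Since $\nu'([0.98,1.02]\setminus U)\le CV'$, (P1) holds for $p'$ provided that $c_*\le c/2$.

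The second identity in \eqref{eq:mean} now follows from Lemma \ref{lem:stray} applied to $p'$.
\end{proof}

\section{Non-uniqueness for arbitrary initial data}\label{sec:control}

Let $C_0=C_0(\gamma,\lambda)$ be large enough for the two verifications of Definition \ref{def:adm} made below, in this section and in the next. Fix $\delta$ accordingly and set $\kappa=\eta$. Let $K$ be as in Theorem \ref{thm:nonunique}.

\begin{proposition}\label{prop:steer}
Let $M_1(f_0)<\infty$ and $t_*>0$, and let $\ell\colon[0,\infty)\to[1,2]$ be Lipschitz. For every $R$ that is small enough in terms of $M$, $t_*$ and $\Lip\ell$, there is a global flux solution with initial datum $f_0$ such that, for all $t\ge t_*$ and $p=R\ell(t)$,
\begin{equation}\label{eq:peak}
\nu_p(U)\ge c_*,\qquad\nu_p\bigl((1.01,1.43)\bigr)\le c_*/4 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the feedback law.} Let $N$ be large. Let $\Sigma$ be the set of $\sigma=(\sigma_1,\dots,\sigma_N)\in C([0,N])^N$ with $|\sigma_j|\le\rho$. For $\sigma\in\Sigma$ define
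\[
p_N=R\ell,\qquad p_{j-1}=\frac{p_j}{2(1+\sigma_j)},\qquad\tau_j=p_j^a\le\tau_j^*:=\bigl(2R\cdot1.9^{j-N}\bigr)^a .
\]
Solve \eqref{eq:trunc} with this $p_0$ and with $\ep_N=R3^{-N}$. Let $X_j$ and $E_j$ be the quantities $X$ and $E$ at scale $p_j$.

Let $D$ be larger than all the delay constants that occur in this proof, and put
\[
t_j=\frac{t_*}2+2D\sum_{i=0}^j\tau_i^* .
\]
For small $R$ we have $t_N+D\tau_N^*\le t_*$, uniformly in $N$. Set $Y_0=0$. For $j\ge1$ and $t\ge t_j$ define
\[
Y_j(t)=Y_{j-1}(t_j)-X_j(t_j)+\int_{t_j}^tE_j,\qquad\Delta_j=X_j+Y_j-Y_{j-1},\qquad\zeta_j=\delta^{1/4}\Delta_j/\tau_j .
\]
We extend $\zeta_j$ continuously by zero to $[0,t_j]$. The quantity $\Delta_j$ is the accumulated drift of the centre between the scales $p_{j-1}$ and $p_j$.

Let $\Pi$ be the projection of $\R$ onto $[-\rho,\rho]$, and put
\begin{equation}\label{eq:map}
\tilde\sigma_j(t)=\min_{s\in[0,N]}\Bigl\{\Pi\zeta_j(s)+\delta^{1.12}\Bigl|\int_s^t\tau_j^{-1}\Bigr|\Bigr\}.
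\end{equation}
Then $|\tilde\sigma_j|\le\rho$ and $\tau_j|\dot{\tilde\sigma}_j|\le\delta^{1.12}$. The map $\sigma\mapsto\tilde\sigma$ is therefore a continuous and compact map of $\Sigma$ into itself. By Schauder's theorem it has a fixed point, which we consider from now on.

\emph{Step 2: the scales $p_j$ are admissible on $I=[t_*/2,N]$.} For small $R$,
\[
|\dot\tau_j|\le a\tau_j\Bigl(\Lip\ell+2\delta^{1.12}\sum_{i>j}\tau_i^{-1}\Bigr)\le C\bigl(R^a\Lip\ell+\delta^{1.12}\bigr)\le\eta .
\]
Since $K\ge K_0$, the second bound in \eqref{eq:flux} holds with a constant that depends only on $\gamma$. So does \eqref{eq:upper}. Thus $m_t(z)\le Cz^a$ for $t\in I$ and $z\le z_*:=(t_*/2)^{1/a}$, which gives (A).

For (B), we use \eqref{eq:trunc} with $\psi=g(\cdot/p_j)$. It suffices to treat $g\in C^1$ and then to approximate in the time-integrated form. There are two error terms. The motion of $p_j$ contributes $O(\eta\Lip g)$, by (A). By \eqref{eq:fubini}, the kernel $K-K_0$ contributes at most
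\[
5\kappa\Lip g\,\sup_{z\le10R}\bar J^h(z),
\]
where $J^h$ is the flux for the kernel $h$. By \eqref{eq:AB} and \eqref{eq:Q}, $B_t(z_*)$ is bounded on $I$ in terms of $M$ and $t_*$. Hence, for $z\le10R$ and small $R$,
\[
\bar J^h(z)\le Cz^b\bigl(z^{-b}+B_t(z_*)\bigr)\le C ,
\]
with $C$ depending only on $\gamma$ and $\lambda$. This proves (B).

\emph{Step 3: induction over the scales.} We claim that, from time $t_j+D\tau_j^*$ on, $p_j$ is a peak and $|Y_j|\le\delta^{0.6}\tau_j$. For $j=0$ this is Lemma \ref{lem:source}. Suppose that it holds for $j-1$. Then the conclusions of Proposition \ref{prop:step} hold for $p_j$ from time $t_j$ on. By \eqref{eq:mean}, and by $E_0=O(\eta)$ if $j=1$,
\[
\dot\Delta_j=-\omega\sigma_j+O(\vartheta),\qquad c\le\omega(t)\le C .
\]
It follows that
\begin{equation}\label{eq:zeta}
\tau_j\dot\zeta_j=\delta^{1/4}\bigl(-\omega\sigma_j+O(\vartheta)\bigr)+O(\eta|\zeta_j|).
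\end{equation}
Where $|\zeta_j|\le\rho$, the right-hand side is $O(\delta^{1.15})$. Hence $\Pi\zeta_j$ already obeys the Lipschitz bound imposed in \eqref{eq:map}, and so $\sigma_j=\Pi\zeta_j$. Since $\vartheta\ll\rho$, \eqref{eq:zeta} then shows that $|\zeta_j|$ decreases whenever $\rho\le|\zeta_j|\le2\rho$. As $\zeta_j(t_j)=0$, we conclude that $|\zeta_j|\le\rho$, that is,
\[
|\Delta_j|\le\delta^{0.65}\tau_j .
\]

Let $y=Y_j/\tau_j$, so that $|y(t_j)|\le C$. We insert $X_j=\Delta_j+Y_{j-1}-Y_j$ in the second identity of \eqref{eq:mean}. With $\omega'=\nu_{p_j}(U)\in[c_*,C]$, this gives
\[
\tau_j\dot y=E_j-y\dot\tau_j=\omega'\Bigl(\frac{Y_{j-1}+\Delta_j}{\tau_j}-y\Bigr)+O(\vartheta+\eta|y|).
\]
The fraction is at most $1.9^{-a}\delta^{0.6}+\delta^{0.65}$ in absolute value. Hence $\tau_j\frac{\dd}{\dd t}|y|\le-c|y|$ whenever $|y|\ge\delta^{0.6}$, and so $|y|\le\delta^{0.6}$ after a delay. From then on $|X_j|\le3\delta^{0.6}\tau_j$, and \eqref{eq:mean} gives $|E_j|\le C\delta^{0.6}\le\delta^{0.55}$. This is (P4), and the claim follows.

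\emph{Step 4: the limit.} For $t\in[t_*,N]$ the scale $p_N=R\ell(t)$ is a peak. By (P1) we have $n\ge c_*\nu$ on $[0.7,1.43]$, so (P2) implies \eqref{eq:peak}. Since $\sup_tp_0\le2R\cdot1.9^{-N}$, Proposition \ref{prop:limit} provides a limit that is a global flux solution. A lower bound on a compact set and an upper bound on an open set both pass to weak* limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Choose a smooth $\chi$ with $\one_{1.2U}\le\chi\le\one_{[1.15,1.25]}$. Then $\int\chi\,\dd\nu_R=\int\psi\,\dd F_t$ for a fixed $\psi\in C^1_c(\R_*)$. For the solutions of Proposition \ref{prop:steer} and $t\ge t_*$, \eqref{eq:peak} and \eqref{eq:scaling} give
\[
\int\psi\,\dd F_t\le\frac{c_*}4\quad\text{if }\ell(t)=1,\qquad\int\psi\,\dd F_t\ge\frac{c_*}2\quad\text{if }\ell(t)=1.2 .
\]

For (i), take $t_*=T/2$ and any number $i$ of distinct times in $[T/2,T]$. Choose $2^i$ functions $\ell$ that take the values $1$ and $1.2$ at these times in all possible ways, and use the same $R$ for all of them. This gives $2^i$ distinct solutions on $[0,T]$, and $i$ is arbitrary.

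For (ii), let $\ell$ equal $1$ at even integers and $1.2$ at odd integers. Then $f_t$ does not converge. Moreover, by \eqref{eq:weak} there are times $s_i\to\infty$ with $|\int\psi'J_{s_i}\dd z|\ge c_*/8$. By \eqref{eq:Q} and Lemma \ref{lem:flux}, a subsequence of $f_{s_i}$ converges to a measure $f_\infty$ with $\int\psi'J_{f_\infty}\dd z\ne0$. Since $\int\psi'\dd z=0$, the flux of $f_\infty$ is not constant.
\end{proof}

\section{A continuum of self-similar solutions}\label{sec:ss}

\begin{proof}[Proof of Theorem \ref{thm:selfsimilar}]
\emph{Step 1: approximate profiles.} Let $R^a\le\eta$, and let $N$ be large. For $\sigma\in[-\rho,\rho]^N$ put $p_N=R$ and $p_{j-1}=p_j/(2(1+\sigma_j))$. For a probability measure $\mu$ on $[R3^{-N},N]$ define
\begin{align*}
\mathcal L\psi(x)={}&\psi(p_0)-\psi(x)+\frac Na\bigl[\psi(p_0\vee\mathrm e^{-1/N}x)-\psi(x)\bigr]\\
&+\int\frac{K(x,y)}y\bigl[\psi((x+y)\wedge N)-\psi(x)\bigr]\mu(\dd y).
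\end{align*}
This is a jump generator with bounded rates. Its second term approximates the transport term that arises in self-similar variables.

Let $E_j$ be the quantity $E$ for the measure $x^{-1}\mu$ at scale $p_j$. For small $\ep>0$, the map
\[
(\mu,\sigma)\mapsto\bigl(\mu+\ep\mathcal L^*\mu,\ (\Pi(\sigma_j+E_j))_{j=1}^N\bigr)
\]
sends the compact convex set of all pairs $(\mu,\sigma)$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. There $\int\mathcal L\psi\,\dd\mu=0$ for all continuous $\psi$.

The choice $\psi=(p_0-x)_+$ gives $\mathcal L\psi\le-\psi$, so $\mu$ is supported in $[p_0,N]$. On this set $|x-p_0\vee\mathrm e^{-1/N}x|\le x/N$. Next, for $z\le1$ let $\psi$ equal $1$ on $[0,z]$ and decrease linearly to $0$ at $3z/2$. The first line of $\mathcal L\psi$ is bounded by a constant, and the integral in the second line is non-positive. Keeping only the pairs in $(\frac34z,z]^2$ and using $K\ge K_0$, we get $cz^{-2a}\mu((\frac34z,z])^2\le C$. As $\mu$ is a probability measure, it follows that
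\begin{equation}\label{eq:mubound}
\mu((0,z])\le Cz^a\qquad\text{for all }z>0,
\end{equation}
with $C=C(\gamma)$.

\emph{Step 2: the scales $p_j$ are peaks.} Consider the constant family $F_t=\mu$ on $I=[0,\infty)$, and test with $\psi=g(\cdot/p_j)$. By \eqref{eq:mubound}, the terms of $\int\mathcal L\psi\,\dd\mu$ that are linear in $\mu$, apart from $\psi(p_0)$, are $O(R^a\Lip g)$. By Lemma \ref{lem:flux}, the kernel $K-K_0$ contributes $O(\kappa\Lip g)$. The second term in (B) vanishes. Hence all the constant scales $p_j$ are admissible.

By Lemma \ref{lem:source}, $p_0$ is a peak with $E_0=O(\eta)$. Suppose that $p_{j-1}$ is a peak with $E_{j-1}=O(\eta)$. By Proposition \ref{prop:step}, $p_j$ satisfies (P1)--(P3). As $\dot X_j=0$, we also have
\[
E_j=-\omega\sigma_j+O(\vartheta),\qquad\omega\ge c_*^2 .
\]
If $E_j>0$, the fixed point equation forces $\sigma_j=\rho$, and then $E_j<0$. The case $E_j<0$ is excluded in the same way. Hence $E_j=0$ and $p_j$ is a peak.

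\emph{Step 3: the limit.} Along a subsequence $N\to\infty$, the measures converge to some $\mu=x\Phi$ of mass at most one. We may also assume that $p_{N-i}\to q_i$ for every $i$, where $q_0=R$ and $q_i\to0$. By \eqref{eq:mubound} and Lemma \ref{lem:flux},
\begin{equation}\label{eq:profile}
\int\bigl(\psi+a^{-1}x\psi'\bigr)\dd\mu=\psi(0)+\int\psi'J_\Phi\,\dd z\qquad(\psi\in\mathcal T).
\end{equation}
Define $F_t$ by $\int\psi\,\dd F_t=t\int\psi(t^{1/a}x)\mu(\dd x)$. By homogeneity, $J_t(z)=J_\Phi(zt^{-1/a})$. Applying \eqref{eq:profile} to $\psi(t^{1/a}\,\cdot)$ and integrating in time, we obtain \eqref{eq:weak} with $F_0=0$. So $f_t=x^{-1}F_t$ is a self-similar global flux solution.

The profile $\Phi$ satisfies \eqref{eq:peak} at every $q_i$. Moreover, $x^{\gamma/2}f_t$ is the measure $\nu_p$ of $\Phi$ with $p=t^{-1/a}$. Its integral against the function $\chi$ of Section \ref{sec:control} is at most $c_*/4$ at the times $q_i^{-a}$, and at least $c_*/2$ at the times $(q_i/1.2)^{-a}$. Hence $f_t$ does not converge.

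\emph{Step 4: the profiles are distinct.} At scale $R$, the profile satisfies $E=0$ and $n(U)\ge c_*^2$. By Lemma \ref{lem:stray}, the interior of $Z$ has $n$-measure $O(\vartheta)$. For $0<|s-1|\le0.01$, \eqref{eq:scaling} therefore gives
\[
s\int w\,\dd n_{R/s}=\int[w(sx)-w(x)]\,\dd n_R=(s-1)\Bigl(\int_Ux\,\dd n_R+O(\vartheta)\Bigr)\ne0 .
\]
The profile constructed from $R/s$ has $E=0$ at scale $R/s$, so it differs from $\Phi$. Thus different values of $R\in[\eta^{1/a}/1.01,\eta^{1/a}]$ give different solutions.
\end{proof}

\end{document}
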